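# Random Fields, Frustration and Glassy Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Ising systems with individually weak but otherwise arbitrary couplings $J$ of bounded norm, a necessary and sufficient condition is proved for random fields to produce a low-temperature glass: $\operatorname{tr}J^2$ must be extensive. The couplings may be periodic, and the fields arbitrarily weak and non-Gaussian. Glassiness is measured by the splitting of the field-cooled and zero-field-cooled susceptibilities.

## 1. Introduction

Heterovalent relaxors, strain glasses and Coulomb glasses freeze much as spin glass alloys do, although their interactions are essentially those of a regular lattice. From a comparison of experiments and simulations, Sherrington [1] suggested that random fields can by themselves drive such freezing when the interactions are suitably frustrated. He asked which interactions allow it, (i) when the fields are the only disorder and (ii) when the bonds are also disordered.

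Replica and locator calculations predict a glass for the Coulomb problem [2], and there is numerical support [3]. For ferromagnetic couplings there are rigorous negative results: the spin glass susceptibility is bounded by the ferromagnetic one [4], and the overlap concentrates [5].

The positive results rely on random couplings. Replica symmetry breaking in a Gaussian field has recently been proved for power-law chains with independent Gaussian bonds [6], and the free energy has been found at all temperatures for couplings with Haar-distributed eigenvectors [7]. For deterministic delocalized couplings, the replica-symmetric free energy has been established at high temperature [8]. When $\operatorname{tr}J^2=o(N)$, naïve mean-field theory is known to give the free energy [9].

This paper answers both questions in the limit in which each separate coupling is small, that is, for long range or high dimension. No randomness, delocalization of eigenvectors or limiting spectrum is assumed for $J$. The proof shows that stability against many-spin flips forces a non-zero Onsager reaction as $T\to0$, and that fluctuations within a single state cannot supply it.

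## 2. A criterion for glassiness

### 2.1 Model and order parameters

Consider $N$ Ising spins at temperature $T=1/\beta$, with

$$H(\sigma)=-\tfrac12\,\sigma\cdot J\sigma-h\cdot\sigma ,$$

where $J$ is a fixed real symmetric matrix with zero diagonal. It enters the results only through its operator norm $\|J\|$ and

$$\varepsilon=\max_{j,k}|J_{jk}|,\qquad a=N^{-1}\operatorname{tr}J^2 .$$

The fields $h_j$ are independent, with a positive $C^1$ density $p$ such that $I=\int p'^2/p<\infty$. This makes $p$ bounded. A Gaussian of any mean and any non-zero width qualifies.

Write $\langle\cdot\rangle$ for the Gibbs average, $m=\langle\sigma\rangle$, $G$ for the Gibbs covariance matrix, and $\ell=J\sigma$. The symbol $\mathbb E$ averages over all randomness, including a Gibbs sample $\sigma$. The spin glass susceptibility is $\chi_{SG}=N^{-1}\mathbb E\operatorname{tr}G^2$.

A state is selected by a weak pinning field correlated with an equilibrium configuration [10]. I use the version known as stochastic localization [11]. Let $y_t=t\sigma+b_t$, with $b$ an independent standard Brownian motion in $\mathbb R^N$. Given $(h,y_t)$, the law of $\sigma$ is the Gibbs measure in the fields $h+Ty_t$. Call its mean and covariance $m^t$ and $G^t$, and put

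$$q(t)=N^{-1}\mathbb E|m^t|^2,\qquad \Delta(t)=q(t)-q(0)=N^{-1}\mathbb E|m^t-m|^2 .$$

Here $q(0)$ is the mean equilibrium overlap. The signal $y_t$ carries at most $t/2$ nats per spin, and $q(t)$ defines the Edwards–Anderson parameter $q_{EA}$ when $t\downarrow0$ is taken last. With the usual static identifications $\chi_{FC}=\beta(1-q(0))$ and $\chi_{ZFC}=\beta(1-q_{EA})$, the limit of $\beta\Delta$ is $\chi_{FC}-\chi_{ZFC}$.

A second standard diagnostic [12] is a corner at $\lambda=0$ in the coupled-replica free energy

$$\Phi(\lambda)=N^{-1}\mathbb E\log\langle e^{\lambda\sigma^1\cdot\sigma^2}\rangle .$$

### 2.2 The criterion

**Theorem.** (a) For every $J$, $T$ and $t$,

$$\Delta(t)\le t+2(\beta+\sqrt I)\sqrt a .$$

(b) For every $a_0>0$ there are $c,T_0,\varepsilon_0>0$, depending only on $a_0$ and $p$, with the following property. If $\|J\|\le1$, $a\ge a_0$, $\varepsilon\le\varepsilon_0$ and $T\le T_0$, then

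$$\Delta(t)\ge cT\qquad\text{for }\ K\varepsilon\log(1/\varepsilon)\le t\le1,$$

where $K$ depends only on $T$, $a_0$ and $p$. If the range of $t$ is non-empty, then for all $\lambda>0$

$$\Phi(\lambda)+\Phi(-\lambda)\ge cT\lambda-K\varepsilon\log(1/\varepsilon).$$

(c) If in addition $p$ satisfies a Poincaré inequality, as a Gaussian does, the constants can be chosen so that also

$$\chi_{SG}\ge c\,T^{9/2}\varepsilon^{-1/2}.$$

All bounds are uniform in $N$. Now take any sequence of systems with $\|J\|\le1$, $\varepsilon\to0$ and $a$ convergent. There are exactly two possibilities.

- If $a\to0$, then $\chi_{FC}=\chi_{ZFC}$ at every positive temperature.
- If $\lim a>0$, then $\chi_{FC}-\chi_{ZFC}\ge c$ throughout $0<T\le T_0$, and every limit of $\Phi$ has a corner at zero. Under (c), $\chi_{SG}$ diverges throughout this interval.

The order $T$ in (b) is exact, since $\Delta\le 2\|p\|_\infty T$ by (2) below.

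### 2.3 Periodic examples

The following non-random interactions satisfy the hypotheses of (b).

*An isotropic interaction of range $R$ on $\mathbb Z^d$.* In any box of side much larger than $R$, take

$$J(x)=A_d\,R^{-d/2}e^{-\pi|x|^2/R^2}\cos(\pi|x|^2/R),\qquad x\ne0 .$$

With $\alpha=R^{-2}-iR^{-1}$, Poisson summation gives

$$\sum_x e^{-\pi\alpha|x|^2+2\pi ik\cdot x}=\alpha^{-d/2}\sum_{n\in\mathbb Z^d}e^{-\pi|k-n|^2/\alpha}.$$

This is $O(R^{d/2})$ uniformly in $k$, because $|\alpha|\ge1/R$ and $\operatorname{Re}(1/\alpha)\ge1/2$. Hence $\|J\|\le1$ for a suitable constant $A_d$. The same formula with $2\alpha$ shows that $\sum_xJ(x)^2\to A_d^22^{-d/2-1}$. Also $\varepsilon=O(R^{-d/2})$.

*The fully frustrated hypercubic lattice* (cf. [13]). On a torus of even side at least four, take

$$J_{x,x+e_\mu}=(-1)^{x_1+\dots+x_{\mu-1}}/(2\sqrt d).$$

The $d$ hopping operators anticommute, so $\|J\|\le1$. Here $a=1/2$, and $\varepsilon\to0$ as $d\to\infty$.

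On the other side, $a\le\varepsilon N^{-1}\sum_{jk}|J_{jk}|$. So ferromagnets of bounded norm fall under (a) as $\varepsilon\to0$, as do frustrated interactions with bounded absolute row sums. Dipolar or St Venant interactions smoothed over a distance $R$ obey $|J(x)|\le C(|x|+R)^{-d}$, which gives $a=O(R^{-d})$, and they too fall under (a). In this limit, therefore, frustration with a power-law tail is neither necessary nor sufficient.

Since the theorem holds for each $J$ separately, it also covers question (ii). One may condition on any bond disorder or dilution that is independent of the fields.

## 3. Thresholds and states

Below, $c$ and $C$ denote positive constants depending only on $p$ and $a_0$, while $K$ may also depend on $T$. Derivatives $\partial_j$ are with respect to $h_j$.

Summing over the other spins gives

$$m_j=\tanh\beta(h_j+\theta_j),\qquad G_{jj}=\operatorname{sech}^2\beta(h_j+\theta_j),\tag{1}$$

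where the threshold $\theta_j$ does not depend on $h_j$. The same holds for $m^t$ and $G^t$ at fixed $y_t$. Integrating over $h_j$ gives $\mathbb E\operatorname{tr}G\le2\|p\|_\infty TN$.

The localization equations [11] are

$$dm^t=G^t\,dW,\qquad dG^t=\sum_k\partial_{y_k}G^t\,dW_k-(G^t)^2dt,$$

with $W$ a Brownian motion. Thus $\Delta$ is increasing, and

$$N\Delta(t)=\mathbb E\operatorname{tr}G-\mathbb E\operatorname{tr}G^t=\int_0^t\mathbb E\operatorname{tr}(G^s)^2ds\le N\min(1,2\|p\|_\infty T).\tag{2}$$

## 4. Interactions that give no glass

We first prove (a). Let $\psi=-p'/p$, $v_j=\operatorname{sech}^2\beta(h_j+\ell_j)$ and

$$g(x,l)=\psi(x)\tanh\beta(x+l)-\beta\operatorname{sech}^2\beta(x+l).$$

Since $\partial_jm_j=\beta G_{jj}$ and $m_j=\langle\tanh\beta(h_j+\ell_j)\rangle$, integration by parts gives

$$\beta\,\mathbb E\Big(\operatorname{tr}G-\sum_jv_j\Big)=\mathbb E\sum_jg(h_j,\ell_j)\le\mathbb E\max_\sigma\sum_jg(h_j,(J\sigma)_j).$$

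For each fixed $l$, $g(h_j,l)$ has mean zero. It is Lipschitz in $l$ with constant $L_j=\beta(|\psi(h_j)|+\beta)$.

Introduce independent random signs $r_j$. The contraction principle [14] states that $\mathbb E\max_x\sum r_j\phi_j(x_j)\le\mathbb E\max_x\sum r_jL_jx_j$ over any finite set, if each $\phi_j$ is $L_j$-Lipschitz. With symmetrization, it bounds the right side above by

$$2\,\mathbb E\sum_k\Big|\sum_jJ_{kj}r_jL_j\Big|\le2N\beta(\sqrt I+\beta)\sqrt a .$$

Conditioning on all the other spins can only reduce the expected variance of $\sigma_j$. It leaves a single spin of variance $v_j$, and observing that spin for time $t$ removes at most $t$ from its expected variance. Hence $\mathbb E\operatorname{tr}G^t\ge\mathbb E\sum_jv_j-tN$, and (a) follows from (2). ∎

## 5. The Onsager reaction

The quantity $\beta\operatorname{tr}JG=\sum_j\partial_j\langle\ell_j\rangle$ measures how the field exerted on a spin reacts to the field applied to it [15]. The next result adapts the stability arguments of Efros and Shklovskii and of Palmer and Pond [16] to a fixed matrix.

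**Proposition 1.** If $\|J\|\le1$, $a\ge a_0$, and $T$ and $\varepsilon$ are below constants depending only on $a_0$ and $p$, then $\mathbb E\operatorname{tr}JG\ge cTN$.

Suppose not. Then there is a sequence of systems with $T\to0$, $\varepsilon\to0$ and $\beta\,\mathbb E\operatorname{tr}JG=o(N)$, the trace being non-negative by (3) below. We shall construct a move that lowers the energy extensively.

### 5.1 Soft spins

Let $\langle\cdot\rangle^\pm$ be the Gibbs average conditional on $\sigma_j=\pm1$. It does not involve $h_j$. Put $\kappa_j=\langle\ell_j\rangle^+-\langle\ell_j\rangle^-$.

The definition of $\theta_j$ gives $\langle e^{\mp2\beta(\ell_j-\theta_j)}\rangle^\pm=1$. By Jensen's inequality, $\langle\ell_j\rangle^-\le\theta_j\le\langle\ell_j\rangle^+$. The negative part of $\pm(\ell_j-\theta_j)$ has $\langle\cdot\rangle^\pm$-mean at most $T/2$. Therefore

$$\kappa_j\ge0,\qquad\langle|\ell_j-\theta_j|\rangle\le\kappa_j+T,\qquad (JG)_{jj}=\tfrac12\kappa_jG_{jj}.\tag{3}$$

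If $\theta_j$ and $h_j$ have the same sign, then $\sigma_j$ has that sign with probability at least $1/2$. Thus $\sum_j\mathbb E\theta_j^2\le C\,\mathbb E|\ell|^2\le CN$.

When $\theta_j$ lies in a fixed bounded interval, the average of $\beta G_{jj}$ over $h_j$ is bounded below. Our supposition and (3) then imply that, at a uniformly chosen site, $\kappa_j\to0$ and hence $\ell_j-\theta_j\to0$ in probability.

Fix $L=2/\sqrt{a_0}$ and $\delta\in(0,1]$, and mark the soft spins by

$$z_j=\mathbf 1\{0<\sigma_j(h_j+\ell_j)<\delta,\ |\ell_j|\le L\}.$$

Given $\sigma$, this depends on $h_j$ alone. Given $\sigma$ and the other fields, $h_j$ has density proportional to $p(x)\,[1+\sigma_j\tanh\beta(x+\theta_j)]$. For $|\ell_j|\le L$, this law is within $C(|\ell_j-\theta_j|+T)$ in total variation of $p$ conditioned on $\sigma_j(x+\ell_j)>0$.

Let $\pi_j$ be the mean of $z_j$ under the latter law. It depends only on $\sigma$, vanishes if $|\ell_j|>L$, and otherwise lies in $[c\delta,C\delta]$. By Cauchy–Schwarz we obtain the replacement rule

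$$\mathbb E\sum_j(z_j-\pi_j)Y_j=o(N).\tag{4}$$

It holds whenever $\mathbb E|Y|^2=O(N)$ and each $Y_j$ is a function of $\sigma$, the fields other than $h_j$, and independent auxiliary variables.

Each row of $J$ has squared length at most one, and at most $N/L^2$ sites have $|\ell_j|>L$. So pairs with both $|\ell_j|,|\ell_k|\le L$ carry at least $a_0N/2$ of $\sum J_{jk}^2$, and

$$\sum_{jk}J_{jk}^2\pi_j\pi_k\ge c\delta^2N.\tag{5}$$

### 5.2 A many-spin flip

Split the sites by independent fair coins into sets $U$ and $V$, and take further independent fair bits $\xi_j\in\{0,1\}$. With $M_{jk}=\sigma_jJ_{jk}\sigma_k$, define

$$f_j=z_j\xi_j\mathbf 1_U(j),\qquad g_k=z_k\mathbf 1_V(k)\mathbf 1\{(Mf)_k>0\}.$$

Flipping the spins marked by $f+g$ lowers the energy by at least

$$2f\cdot Mf+2g\cdot Mg+4g\cdot Mf-2\delta\sum_jz_j .\tag{6}$$

By (4), the last term has mean of size at most $C\delta^2N+o(N)$.

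So do the first two terms. Indeed, $M$ has zero diagonal, and the factors multiplying $z$ in $g$ involve no fields from $V$. Two applications of (4) therefore replace $z$ by $\pi$, and $\|M\|\le1$.

The cross term is $\sum_{k\in V}z_k(Mf)_k^+$. Use (4) to replace $z_k$ by $\pi_k$, and write $x^+=(|x|+x)/2$. The linear part again has mean of size at most $C\delta^2N+o(N)$, by (4). Khintchine's inequality for the bits $\xi$ then gives

$$\mathbb E\,g\cdot Mf\ge c\,\mathbb E\sum_{k\in V}\pi_k\sqrt{X_k}-C\delta^2N-o(N),\qquad X_k=\sum_{j\in U}J_{kj}^2z_j .$$

From (4) and (5), $\mathbb E\sum_{k\in V}\pi_kX_k\ge c\delta^2N-o(N)$.

For the second moment, the matrix $\sum_kJ_{kj}^2J_{kj'}^2$ has non-negative entries, row sums at most one, and trace at most $\varepsilon^2N$. Applying (4) twice to its off-diagonal part gives $\mathbb E\sum_kX_k^2\le C\delta^2N+o(N)$.

Now use $\sqrt X\ge Xs^{-1/2}-X^2s^{-3/2}$ with $s=A\delta$, where $A$ is a large constant. It follows that the mean of (6) is at least

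$$(c\delta^{3/2}-C\delta^2)N-o(N).$$

But $\langle H\rangle-\min H\le TN\log2=o(N)$. For small fixed $\delta$ this is a contradiction. ∎

## 6. Response within a state

**Proposition 2.** If $\|J\|\le1$, $\varepsilon\le1/2$ and $T,t\le1$, then

$$\frac{\mathbb E\operatorname{tr}JG}{N}\le C\Big(T^{3/2}+\sqrt{T\Delta(t)}+\Delta(t)\Big)+\frac{K\varepsilon\log(1/\varepsilon)}{t}.$$

The idea is that a spin fluctuates only while its own field lies in a window of width of order $T$. Its fluctuation is therefore the derivative, in that field, of a quantity of size $T$. Integration by parts then exposes the smallness of the individual couplings.

### 6.1 A smooth square root

Fix $s\in(0,t]$ and put

$$F(\lambda)=\frac{\lambda}{\sqrt{(\lambda+\varepsilon)(1+\varepsilon\lambda)}},\qquad u=F(G^s).$$

For $\lambda\ge0$ we have $0\le\lambda-F^2\le\varepsilon(1+\lambda^2)$ and $0\le F'\le F/\lambda$. Hence $A:=\int_0^\infty F'^2\le3\log(1/\varepsilon)$.

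Let $\varphi''=F'^2$ with $\varphi(0)=\varphi'(0)=0$, so that $0\le\varphi'\le A$. In an eigenbasis of $G^s$, with eigenvalues $\lambda_\mu$, the Hessian of $\operatorname{tr}\varphi$ in a direction $X$ is

$$\sum_{\mu\nu}\frac{\varphi'(\lambda_\mu)-\varphi'(\lambda_\nu)}{\lambda_\mu-\lambda_\nu}X_{\mu\nu}^2\ \ge\ \sum_{\mu\nu}\Big(\frac{F(\lambda_\mu)-F(\lambda_\nu)}{\lambda_\mu-\lambda_\nu}\Big)^2X_{\mu\nu}^2,$$

by Cauchy–Schwarz. The right side is the squared Frobenius norm of the derivative of $F(G^s)$ in the direction $X$. Itô's formula and (2) therefore give

$$\tfrac12\int_0^t\sum_k\mathbb E\|\partial_{y_k}u\|_F^2\,ds\le\mathbb E\operatorname{tr}\varphi(G^t)+A\int_0^t\mathbb E\operatorname{tr}(G^s)^2ds\le AN .$$

Since $\partial_ku=\beta\partial_{y_k}u$, the quantity

$$\Lambda_s=\mathbb E\|G^s\|_F^2+\sum_k\mathbb E\|\partial_ku\|_F^2$$

satisfies

$$\int_0^t\Lambda_s\,ds\le KN\log(1/\varepsilon).\tag{7}$$

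Put $B=\operatorname{Cov}(m^s\mid h)$. Then $G=B+\mathbb E[G^s\mid h]$ and $\mathbb E\operatorname{tr}B=N\Delta(s)$. For a matrix $u$ with rows $u_j$, write $J[u]=\sum_{jk}J_{jk}\,u_j\cdot u_k$. We have

$$\mathbb E\operatorname{tr}JG\le\mathbb EJ[u]+N\Delta(s)+\varepsilon(N+\Lambda_s).\tag{8}$$

### 6.2 Integration by parts

Let $Z(h)$ be the partition function. The joint density $\rho$ of $(h,y_s)$ equals $\prod_jp(h_j)\,Z(h+Ty)/Z(h)$ times a function of $y$. Thus

$$S_j:=\partial_j\log\rho=-\psi(h_j)+\beta(m_j^s-m_j),\qquad\partial_kS_j=\beta^2(G^s-G)_{jk}\quad(j\ne k).$$

Choose $L'$ with $\mathbb P(|h_j|>L')\le T^2$. Take a smooth cut-off $0\le\zeta\le1$, equal to one on $[-L',L']$, supported in $[-L'-1,L'+1]$, and with $|\zeta'|\le2$. At fixed $y$, define the vectors

$$w_j(h)=-\zeta(h_j)\int_0^1(1-r)\,u_j(h-re_j)\,dr .$$

Since $|u_j|^2\le G^s_{jj}$, equation (1) gives $\int_{\mathbb R}|u_j|\,dh_j\le\pi T$. In particular $|w_j|\le\pi T$.

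Let $\partial_j^*=-\partial_j-S_j$ be the adjoint of $\partial_j$ under $\rho$, and set $\tilde u_j=\partial_j^*w_j$. Direct differentiation gives

$$\tilde u_j=\zeta u_j-\zeta\!\int_0^1u_j(h-re_j)\,dr+\zeta'\!\int_0^1(1-r)u_j(h-re_j)\,dr-S_jw_j .$$

Consequently

$$|\tilde u_j-u_j|\le\mathbf 1\{|h_j|>L'\}+\pi T(3+|\psi(h_j)|)+\pi|m_j^s-m_j|,$$

and $\mathbb E\|\tilde u-u\|_F^2\le C(T^2+\Delta(s))N$. As $\mathbb E\|u\|_F^2\le CTN$ and $\|J\|\le1$, it follows that

$$\mathbb EJ[u]\le\mathbb EJ[\tilde u]+C\Big(T^{3/2}+\sqrt{T\Delta(s)}+\Delta(s)\Big)N.\tag{9}$$

For $j\ne k$ we have the commutation rule $\partial_j\partial_k^*=\partial_k^*\partial_j-\partial_jS_k$, familiar from the Bochner identity. With $\Gamma_{jk}=w_j\cdot w_k$, two integrations by parts give

$$\mathbb EJ[\tilde u]=\sum_{j\ne k}J_{jk}\,\mathbb E\big[\partial_kw_j\cdot\partial_jw_k+\beta^2(G-G^s)_{jk}\Gamma_{jk}\big].\tag{10}$$

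There are no boundary terms, because $w_j$ has compact support in $h_j$.

### 6.3 The remaining terms

On the support of $\zeta(h_j)$, shifting $h_j$ by at most one changes $\rho$ by a factor of at most $K$. This is because $|\partial_j\log(Z(h+Ty)/Z(h))|\le2\beta$ and $p$ is continuous and positive. Hence, for $j\neq k$,

$$\mathbb E|\partial_kw_j|^2\le K\,\mathbb E|\partial_ku_j|^2 .$$

The first term of (10) is therefore at most $K\varepsilon\Lambda_s$.

Next, $\Gamma_{jk}$ is an integral of $u_j(h-re_j)\cdot u_k(h-r'e_k)$. Move both arguments to $h-re_j-r'e_k$ along coordinate lines. Using $|u_j|\le1$ and the same bound on shifts,

$$\mathbb E\,\Gamma_{jk}^2\le K\,\mathbb E\big[((u^2)_{jk})^2+|\partial_ku_j|^2+|\partial_ju_k|^2\big].$$

Since $\|u^2\|_F\le\|G^s\|_F$, this gives $\sum_{j\ne k}\mathbb E\,\Gamma_{jk}^2\le K\Lambda_s$.

Now write $G-G^s=B+(\mathbb E[G^s\mid h]-G^s)$. The bracket has mean square Frobenius norm at most $\Lambda_s$. By Cauchy–Schwarz it contributes at most $K\varepsilon\Lambda_s$ to (10).

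Finally, $B$ and $\Gamma$ are positive semidefinite, and so is their entrywise product. Thus

$$\beta^2\sum_{jk}J_{jk}B_{jk}\Gamma_{jk}\le\beta^2\sum_jB_{jj}|w_j|^2\le\pi^2\operatorname{tr}B .$$

Altogether $\mathbb EJ[\tilde u]\le\pi^2N\Delta(s)+K\varepsilon\Lambda_s$. Insert this into (9) and (8), average over $s\in(0,t]$, and use (7) and $\Delta(s)\le\Delta(t)$. This proves Proposition 2. ∎

### 6.4 Proof of (b)

Compare Propositions 1 and 2. Choose $T_0$ so that the term $CT^{3/2}$ is at most a quarter of the lower bound $cT$. Take $t\ge K\varepsilon\log(1/\varepsilon)$, with $K$ large enough that the last term is also at most a quarter. What remains is

$$\sqrt{\Delta(t)/T}+\Delta(t)/T\ge c ,$$

and so $\Delta(t)\ge cT$ after adjusting $c$.

For the corner, draw two replicas independently given $(h,y_t)$. Their mean overlap is $q(t)$. Given $h$, their relative entropy with respect to two independent Gibbs samples is their mutual information. This is at most the information in $y_t$, and hence at most $Nt/2$.

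The Gibbs variational principle gives $\Phi(\lambda)\ge\lambda q(t)-t/2$, while Jensen's inequality gives $\Phi(-\lambda)\ge-\lambda q(0)$. Add these and take $t=K\varepsilon\log(1/\varepsilon)$. ∎

## 7. The spin glass susceptibility

For (c), the pinning field can be replaced by resampling. Write $\chi=\chi_{SG}$. Let $E_k$ average over $h_k$, and put $D_k=1-E_k$ and $P_\eta=\prod_k(E_k+e^{-\eta}D_k)$.

In the Efron–Stein decomposition [17], $P_\eta$ multiplies the component of degree $n$ by $e^{-\eta n}$, and $\sum_kD_k$ multiplies it by $n$. So for any square-integrable $X$,

$$\sum_k\mathbb E|D_kP_\eta X|^2\le\eta^{-1}\mathbb E|X|^2,\qquad\mathbb E|X-P_\eta X|^2\le\eta\sum_k\mathbb E|D_kX|^2.\tag{11}$$

Take $\eta=T^6/\chi$ and $\tilde G=P_\eta G$. This matrix is positive semidefinite and has the same mean as $G$. Since $\partial_kG_{jj}=-2\beta m_jG_{jk}$, the Poincaré inequality and (11) give

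$$\sum_j\mathbb E(\tilde G_{jj}-G_{jj})^2\le CT^4N .$$

Now let $u=\tilde G(\tilde G+T^2)^{-1/2}$, so that $0\le\tilde G-u^2\le T^2$. The function $\lambda/\sqrt{\lambda+T^2}$ is $T^{-1}$-Lipschitz, and hence so is the corresponding matrix function in the Frobenius norm. By (11),

$$\sum_k\mathbb E\|D_ku\|_F^2\le\chi^2T^{-8}N .$$

Split each row as $u_j=E_ju_j+D_ju_j$. From (1),

$$|E_ju_j|\le\pi\|p\|_\infty T+E_j|\tilde G_{jj}-G_{jj}|^{1/2},$$

so $\sum_j\mathbb E|E_ju_j|^2\le CT^2N$. Because $\mathbb E\|u\|_F^2\le CTN$, these parts change $\mathbb EJ[u]$ by at most $CT^{3/2}N$.

The $D_k$ are commuting orthogonal projections. For $j\ne k$, therefore,

$$|\mathbb E\,D_ju_j\cdot D_ku_k|=|\mathbb E\,D_jD_ku_j\cdot D_jD_ku_k|\le\tfrac12\mathbb E\big(|D_ku_j|^2+|D_ju_k|^2\big).$$

Summing against $J_{jk}$ gives

$$N^{-1}\mathbb E\operatorname{tr}JG\le CT^{3/2}+\varepsilon\chi^2T^{-8}.$$

For small $T$, Proposition 1 now yields $\chi^2\ge cT^9/\varepsilon$. ∎

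## 8. Conclusion

For Ising systems with couplings of bounded norm and vanishing individual size, the suggestion of [1] has been proved and its unspecified condition on the interaction identified. Random fields produce a low-temperature glass precisely when $\operatorname{tr}J^2$ is extensive. Any smooth positive field density of finite Fisher information suffices, however narrow, and whatever order the system has without the fields. Bond disorder matters only through the same three numbers, $\|J\|$, $\varepsilon$ and $a$.

Three limitations should be stated.

- The symmetry breaking proved here is thermodynamic: it is a splitting of the susceptibilities and a corner in $\Phi$. I have not proved that the global overlap fluctuates. The hypotheses cannot imply this, since they allow a union of many uncoupled blocks.
- Sharp statements require $\varepsilon\to0$. At fixed range the theorem gives finite bounds, and it does not decide whether the three-dimensional Coulomb glass has a true transition.
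- The spins are hard. In soft, induced-moment systems, the smooth response within each well would have to be separated from jumps between wells, and that extension remains open.
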